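\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}

\DeclareMathOperator{\id}{id}
\newcommand\idp{\id^{\leq p}}
\newcommand\F{\mathbb{F}}

\title{A linear error term for the $(\leq p)$-inversion diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
To invert a set of vertices in an oriented graph is to reverse every arc inside that set. The $(\leq p)$-inversion diameter $\idp(G)$ of a graph $G$ is the least $t$ such that any orientation of $G$ can be turned into any other by inverting at most $t$ sets, each of size at most $p$.

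Havet, Rambaud and Silva showed that there is a least integer $\Psi_p$ such that $\idp(G)\leq\lceil e(G)/\lfloor p/2\rfloor\rceil+\Psi_p$ for every graph $G$, and that $p/4-3/2\leq\Psi_p\leq p^2/2$. We determine the order of $\Psi_p$ by proving that $\Psi_p\leq(1/2+o(1))p$. For bipartite graphs we also find the leading constant, which is $1/4$. The proofs construct Gram matrices over $\F_2$ from vectors whose supports are spread evenly over the coordinates.
\end{abstract}

\section{Introduction}

Let $D$ be an oriented graph and let $X\subseteq V(D)$. \emph{Inverting} $X$ means reversing each arc of $D$ that joins two vertices of $X$. Belkhechine, Bouaziz, Boudabbous and Pouzet \cite{bbbp} studied how many inversions are needed to make a tournament acyclic, and Yuster \cite{yuster} considered the same question for sets of bounded size.

Havet, H\"orsch and Rambaud \cite{hhr} allowed an arbitrary target orientation. They defined the \emph{inversion diameter} $\id(G)$ of a graph $G$ as the least $t$ such that any orientation of $G$ can be turned into any other by at most $t$ inversions. They proved that $\id(G)\leq2\Delta(G)-1$ whenever $G$ has an edge. From this, Bo, Li, Lian and Yan \cite{blly} deduced that $\id(G)\leq2\sqrt{e(G)}$, where $e(G)$ is the number of edges.

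If only sets of size at most $p$ may be inverted, where $p\geq2$, the resulting parameter is the \emph{$(\leq p)$-inversion diameter} $\idp(G)$. It was introduced by Havet, Rambaud and Silva \cite{hrs}. Throughout the paper we write $q=\lfloor p/2\rfloor$. A matching with $m$ edges has $(\leq p)$-inversion diameter $\lceil m/q\rceil$, and the main general result of \cite{hrs} is that matchings are extremal up to an error depending only on $p$.

\begin{defn}
Let $\Psi_p$ be the least integer such that $\idp(G)\leq\lceil e(G)/q\rceil+\Psi_p$ for every graph $G$. Define $\Psi_p^{\mathrm{bip}}$ in the same way, with $G$ ranging over bipartite graphs.
\end{defn}

Havet, Rambaud and Silva determined $\Psi_p$ for $p\leq9$ and proved that
\[
\frac p4-\frac32\leq\Psi_p\leq\frac{p^2}{2},
\]
leaving the order of magnitude open. Their upper bound goes through the strong chromatic index, which can be quadratic in the maximum degree. Our main theorem is that the lower bound has the correct order.

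\begin{thm}\label{thm:main}
As $p\to\infty$, we have $\Psi_p\leq(1/2+o(1))p$. In particular, $\Psi_p=\Theta(p)$.
\end{thm}

We do not determine the leading constant for general graphs. However, any improvement on $1/2$ would also improve the bound of \cite{blly} for inversions of unrestricted size (see Proposition~\ref{prop:barrier}). For bipartite graphs we obtain the sharp constant.

\begin{thm}\label{thm:bip}
As $p\to\infty$, we have $\Psi_p^{\mathrm{bip}}=(1/4+o(1))p$.
\end{thm}

Both upper bounds come from a more precise statement. For $x\geq0$, let
\[
f(x)=\begin{cases}2\sqrt x&\text{if }x\leq q^2,\\ x/q+q&\text{otherwise,}\end{cases}
\qquad\qquad
b(x)=\begin{cases}\sqrt{2x}&\text{if }x\leq q^2/2,\\ x/q+q/2&\text{otherwise.}\end{cases}
\]

\begin{thm}\label{thm:precise}
For every $\varepsilon>0$ and all sufficiently large $p$, the following hold.
\begin{enumerate}[i.]
\item Every graph $G$ satisfies $\idp(G)\leq f(e(G))+\varepsilon p$.
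\item Every bipartite graph $G$ satisfies $\idp(G)\leq b(e(G))+\varepsilon p$.
\end{enumerate}
\end{thm}

So for graphs with at most $q^2$ edges, the bound of Bo, Li, Lian and Yan survives the restriction to sets of size at most $p$, up to an error of $o(p)$.

\subsection{Paper structure}
Section~\ref{sec:prelims} translates the problem into linear algebra and collects the results that we quote. Section~\ref{sec:vectors} gives two ways to treat many edges at once using small sets. We use them in Section~\ref{sec:linear} to show that vertices of low degree can be discarded, and to prove Theorem~\ref{thm:precise} for graphs with $O(p)$ vertices and maximum degree below $q$. The general case follows in Section~\ref{sec:all}, and Section~\ref{sec:open} discusses the remaining factor of two.

\subsection{Notation}
All graphs are finite and simple, and logarithms are to base $2$. We write $d(v)$ for the degree of $v$ and $d_R(v)$ for the number of neighbours of $v$ in a set $R$. For disjoint sets $R$ and $W$, the number of edges inside $R$ is $e(R)$, and the number between $R$ and $W$ is $e(R,W)$. An edge \emph{meets} $R$ if it has at least one end in $R$.

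\section{Preliminaries}\label{sec:prelims}

\begin{defn}
A \emph{labelling} of a graph $G$ is a map $\pi\colon E(G)\to\F_2$. A family of sets $X_1,\dots,X_t\subseteq V(G)$ \emph{realises} $\pi$ on an edge $uv$ if the number of sets containing both $u$ and $v$ is congruent to $\pi(uv)$ modulo $2$.
\end{defn}

Given two orientations, label an edge $1$ if they disagree on it and $0$ otherwise. This shows that $\idp(G)\leq t$ if and only if every labelling is realised on all edges by at most $t$ sets of size at most $p$.

As in \cite{hhr}, we can encode the family by vectors $x_v\in\F_2^t$, where $x_v(i)=1$ exactly when $v\in X_i$. The family realises $\pi$ on $uv$ if and only if $x_u\cdot x_v=\pi(uv)$. Thus we are looking for vectors with a partly prescribed Gram matrix, at most $p$ of which are non-zero in any one coordinate.

We will often build a family in stages. Each stage is then applied to the \emph{residual} labelling, in which an edge has label $1$ if and only if the sets chosen so far do not realise $\pi$ on it. Since a subset of $V(G)\setminus R$ has no effect on edges meeting $R$, we have the following.

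\begin{obs}\label{obs:delete}
If every labelling can be realised on the edges meeting $R$ by at most $t$ sets of size at most $p$, then $\idp(G)\leq\idp(G-R)+t$.
\end{obs}

We use the following known bounds.

\begin{thm}[\cite{hhr}]\label{thm:hhr}
Every graph $G$ satisfies $\id(G)\leq2\Delta(G)$.
\end{thm}

\begin{lem}[{\cite[Sections 2 and 3]{hrs}}]\label{lem:hrs}
Let $G$ be a graph and let $v\in V(G)$.
\begin{enumerate}[i.]
\item If $d(v)<p$, then $\idp(G)\leq\idp(G-v)+1$.
\item If $d(v)\geq q$, then $\idp(G)\leq\idp(G-v)+d(v)/q$.
\item If $M$ is an induced matching with $q$ edges, then $\idp(G)\leq\idp(G\setminus M)+1$, where $G\setminus M$ is obtained by deleting these edges.
\item $\idp(G)\leq e(G)/q+2\Delta(G)^2$.
\end{enumerate}
\end{lem}

The functions $f$ and $b$ are increasing and concave, vanish at $0$, and satisfy
\begin{equation}\label{eq:derivative}
f'(x)=\frac1{\min\{\sqrt x,q\}},\qquad b'(x)=\frac1{\min\{\sqrt{2x},q\}}
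\end{equation}
for $x>0$. Hence, for $F\in\{f,b\}$ and $x,y\geq0$,
\begin{equation}\label{eq:slope}
F(x+y)\geq F(x)+y/q.
\end{equation}
The AM--GM inequality also gives
\begin{equation}\label{eq:tangent}
f(x)\leq x/q+q,\qquad b(x)\leq x/q+q/2.
\end{equation}

Finally, we need three elementary probabilistic facts.

\begin{obs}\label{obs:independent}
If $d$ vectors are chosen uniformly and independently from $\F_2^r$, then they are linearly dependent with probability less than $2^{d-r}$. Indeed, each of their $2^d-1$ non-empty sums vanishes with probability $2^{-r}$.
\end{obs}

\begin{obs}\label{obs:sample}
Fix $K\geq1$ and $\theta\in(0,1)$. Let $G$ have $n\leq Kp$ vertices and maximum degree at most $p$, let $S\subseteq V(G)$, and put each vertex of $S$ into $R$ independently with probability $\theta$. With probability tending to $1$ as $p\to\infty$, we have
\[
|R|\leq\theta n+p^{2/3},\qquad
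\sum_{v\in R}d(v)\geq\theta\sum_{v\in S}d(v)-p^{5/3},
\]
and $d_R(v)\leq\theta d(v)+p^{2/3}$ for every vertex $v$. Indeed, by Hoeffding's inequality \cite{hoeffding}, each of these $n+2$ inequalities fails with probability at most $\exp(-2p^{1/3}/K)$.
\end{obs}

\begin{lem}\label{lem:partition}
Let $p$ be sufficiently large, let $G$ have at most $p^3$ vertices, and let $S\subseteq V(G)$. Put $\ell=\lceil16|S|/p\rceil$. Then $S$ can be partitioned into $\ell$ possibly empty parts so that every part $R$ satisfies $|R|\leq p/4$ and
\[
d_R(v)\leq2d(v)/\ell+8\log p\qquad\text{for all }v\in V(G).
\]
\end{lem}

\begin{proof}
We may assume that $S$ is non-empty. If $Z$ is a sum of independent Bernoulli variables, then $\mathbb E\,2^Z\leq\exp(\mathbb EZ)\leq2^{2\mathbb EZ}$. Markov's inequality therefore gives
\[
\mathbb P(Z\geq2\,\mathbb EZ+8\log p)\leq p^{-8}.
\]
Assign the vertices of $S$ to parts uniformly and independently, and apply this bound to each $|R|$ and each $d_R(v)$. There are at most $(16p^2+1)(p^3+1)<p^8$ such variables, so for some partition none of the bad events occurs. For that partition we have $|R|\leq p/8+8\log p\leq p/4$, and the degree bounds hold.
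\end{proof}

\section{Results on Gram Matrices}\label{sec:vectors}

In this section we realise a labelling on edges that meet a small set $R$. The starting point is the method used for bipartite graphs in \cite{hhr,blly}: if the neighbours of $w$ have linearly independent vectors, then $w$ can be given any prescribed inner products with them. Our task is to control the sizes of the resulting sets.

The first lemma does this by taking solutions of small support and then cutting large sets into pieces.

\begin{lem}\label{lem:split}
Let $G$ have $n$ vertices, and let $R,W\subseteq V(G)$ be disjoint with $|R|\leq p/4$. Suppose that $\delta\geq0$ and that $d_R(w)\leq\delta$ for all $w\in W$. Then every labelling $\pi$ can be realised on the edges between $R$ and $W$ by at most
\[
\delta+\lceil\log n\rceil+\frac{4e(R,W)}{3p}
\]
subsets of $R\cup W$, each of size at most $p$.
\end{lem}

\begin{proof}
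Let $r=\lfloor\delta\rfloor+\lceil\log n\rceil$. By Observation~\ref{obs:independent} and a union bound, there are vectors $g_u\in\F_2^r$, for $u\in R$, such that for every $w\in W$ the vectors $g_u$ with $u\in N(w)\cap R$ are linearly independent.

For $w\in W$, consider the system
\[
g_u\cdot y_w=\pi(uw)\qquad(u\in N(w)\cap R)
\]
in the unknown $y_w\in\F_2^r$. Its matrix has full row rank, and so has an invertible square submatrix of order $d_R(w)$. We can therefore choose a solution with at most $d_R(w)$ non-zero coordinates.

For $1\leq i\leq r$, let $R_i=\{u\in R:g_u(i)=1\}$ and $W_i=\{w\in W:y_w(i)=1\}$. Then $\sum_i|W_i|\leq e(R,W)$. Partition $W_i$ into $\lceil|W_i|/(p-|R|)\rceil$ pieces of size at most $p-|R|$, and take the union of each piece with $R_i$.

A pair $u\in R$, $w\in W$ lies in exactly one of the sets formed from coordinate $i$ if $g_u(i)=y_w(i)=1$, and in none of them otherwise. So the family of all these sets realises $\pi$ between $R$ and $W$. It has at most $r+e(R,W)/(p-|R|)$ members, and $p-|R|\geq3p/4$.
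\end{proof}

The second lemma also treats the edges inside $R$. No set needs to be cut, because we decide in advance which coordinates each vertex may use.

\begin{lem}\label{lem:balanced}
Let $G$ have $n$ vertices, put $s=\lceil\log n\rceil$, and let $R\subseteq V(G)$ meet exactly $a$ edges. Suppose that $r$ is a positive integer such that
\[
r\geq d_R(v)+s\quad\text{for all }v\in V(G),\qquad\text{and}\qquad
|R|+\left\lceil\frac{a+ns}{r}\right\rceil\leq p.
\]
Then $\idp(G)\leq\idp(G-R)+2r$. If $R$ is independent, then $\idp(G)\leq\idp(G-R)+r$.
\end{lem}

\begin{proof}
We first allocate coordinates. Go through the periodic sequence $1,\dots,r,1,\dots,r,\dots$ and give each vertex $w\notin R$ in turn the next $d_R(w)+s$ terms. These terms are distinct; call the set they form $J_w$. At most $a+ns$ terms are used, so each coordinate belongs to $J_w$ for at most $\lceil(a+ns)/r\rceil$ vertices $w\notin R$. For $v\in R$, let $J_v=\{1,\dots,r\}$.

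Choose $g_u\in\F_2^r$ for $u\in R$ so that, for every vertex $v$, the restrictions to $J_v$ of the vectors $g_u$ with $u\in N(v)\cap R$ are linearly independent. This is possible because $|J_v|\geq d_R(v)+s$, so by Observation~\ref{obs:independent} a random choice fails with probability less than $n2^{-s}\leq1$. Set $g_w=0$ for $w\notin R$.

Now let $\pi$ be a labelling, and order the vertices with those of $R$ first. For each vertex $v$ in turn, choose $y_v\in\F_2^r$ supported on $J_v$ such that
\begin{equation}\label{eq:system}
g_u\cdot y_v=\pi(uv)+g_u\cdot g_v+y_u\cdot g_v
\end{equation}
for every neighbour $u\in R$ that precedes $v$. The right-hand sides are already known, and the system is solvable by the choice of the vectors $g_u$.

For $1\leq i\leq r$, define
\[
X_i=\{v:g_v(i)+y_v(i)=1\},\qquad Y_i=\{v:y_v(i)=1\}.
\]
A vertex $w\notin R$ can lie in $X_i$ or $Y_i$ only if $i\in J_w$, so each of these sets has size at most $p$. Let $uv$ be an edge meeting $R$, with $u$ preceding $v$. Then $u\in R$, and modulo $2$ the number of sets containing both ends is
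\[
(g_u+y_u)\cdot(g_v+y_v)+y_u\cdot y_v=g_u\cdot g_v+g_u\cdot y_v+y_u\cdot g_v=\pi(uv),
\]
by \eqref{eq:system}. The first assertion now follows from Observation~\ref{obs:delete}.

If $R$ is independent, we may take $y_u=0$ for all $u\in R$. The sets $Y_i$ then avoid $R$, and can be omitted.
\end{proof}

\section{Inversion Diameter for Graphs of Linear Order}\label{sec:linear}

The goal of this section is the following case of Theorem~\ref{thm:precise}.

\begin{thm}\label{thm:linear}
Fix $K\geq1$ and $\varepsilon\in(0,1]$, and let $p$ be sufficiently large. Let $G$ be a graph with at most $Kp$ vertices, $m$ edges and $\Delta(G)<q$. Then:
\begin{enumerate}[i.]
\item $\idp(G)\leq f(m)+\varepsilon p$; and
\item $\idp(G)\leq b(m)+\varepsilon p$ if $G$ is bipartite.
\end{enumerate}
\end{thm}

We need three lemmas. The first bounds the cost of discarding vertices of low degree. It allows up to $p^3$ vertices, since we will use it again in Section~\ref{sec:all}.

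\begin{lem}\label{lem:low}
Let $p$ be sufficiently large, and let $G$ have at most $p^3$ vertices. Let $H\subseteq V(G)$ with $|H|\leq p\log p$, and suppose that every vertex outside $H$ has degree at most $D$, where $D\geq0$. Let $A$ be the set of vertices outside $H$ of degree greater than $\log^2p$, and let $m'$ be the number of edges that meet $H\cup A$ but do not lie inside $H$. Then
\[
\idp(G)\leq\idp(G[H])+\frac{e(G)-e(H)}{q}-\frac{m'}{2p}+8D+3\log^4p.
\]
\end{lem}

\begin{proof}
Use Lemma~\ref{lem:partition} to partition $H$ into $\ell_1$ parts and $A$ into $\ell_2$ parts. An empty set has no parts. Note that $\lceil\log|V(G)|\rceil\leq4\log p$. We realise a given labelling in four stages.

\begin{enumerate}
\item For each part $R$ of $H$, apply Lemma~\ref{lem:split} with $W=V(G)\setminus H$ and $\delta=2D/\ell_1+8\log p$. The sets used for one part avoid all other parts of $H$. So after this stage every edge between $H$ and $V(G)\setminus H$ is correct.

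\item Correct the edges inside $H$ using at most $\idp(G[H])$ subsets of $H$. Every edge meeting $H$ is now correct.

\item Take the parts $R$ of $A$ one at a time, and put $\delta=2D/\ell_2+8\log p$. Let $W$ consist of all vertices outside $H$, $R$ and the earlier parts of $A$. Apply Lemma~\ref{lem:split} to $R$ and $W$. Then correct the edges inside $R$ with at most $2\delta$ subsets of $R$, using Theorem~\ref{thm:hhr}. These sets have size at most $p/4$. No edge meeting $H$ or an earlier part is affected.

\item The remaining $e(G)-e(H)-m'$ edges lie in $G-(H\cup A)$, which has maximum degree at most $\log^2p$. Correct them using Lemma~\ref{lem:hrs}(iv).
\end{enumerate}

The quantities $e(R,W)$ in the first and third stages count disjoint sets of edges, and their sum is at most $m'$. The total number of sets is therefore at most
\[
\idp(G[H])+\frac{4m'}{3p}+8D+(12\ell_1+28\ell_2)\log p+\frac{e(G)-e(H)-m'}{q}+2\log^4p.
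\]
Every edge meeting $A$ is counted by $m'$, so $|A|\leq2m'/\log^2p$. Hence $\ell_2\leq32m'/(p\log^2p)+1$, while $\ell_1\leq16\log p+1$. For large $p$ it follows that
\[
(12\ell_1+28\ell_2)\log p\leq\frac{m'}{6p}+\log^4p.
\]
The lemma follows because $\frac4{3p}+\frac1{6p}-\frac1q\leq-\frac1{2p}$.
\end{proof}

The next lemma finds vertices that can be removed at nearly the rate $f'(m)$ per edge. In \cite{blly}, one either deletes a vertex of large degree or applies Theorem~\ref{thm:hhr} to the whole graph. We keep the first alternative, and replace the second by the removal of a small random set.

\begin{lem}\label{lem:step}
Fix $K\geq1$ and $\eta\in(0,1]$, and let $p$ be sufficiently large. Let $G$ have $n\leq Kp$ vertices, $m\geq\eta^2p^2$ edges and $\Delta(G)<q$. Then there is a set $R$, meeting $a\geq1$ edges, such that
\[
\idp(G)\leq\idp(G-R)+(1+\eta)\big(f(m)-f(m-a)\big).
\]
\end{lem}

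\begin{proof}
Let $\mu=\min\{\sqrt m,q\}$. By concavity and \eqref{eq:derivative}, we have $f(m)-f(m-a)\geq a/\mu$. So it is enough to find $R$ with $a\geq1$ and $\idp(G)\leq\idp(G-R)+(1+\eta)a/\mu$.

If some vertex $v$ has degree at least $\sqrt m$, then $R=\{v\}$ works by Lemma~\ref{lem:hrs}(i). Suppose instead that $\Delta(G)<\sqrt m$. Put $\theta=\eta/(8K)$ and choose $R$ satisfying the inequalities of Observation~\ref{obs:sample} with $S=V(G)$. For large $p$, the number of edges meeting $R$ satisfies
\begin{align*}
a=\sum_{v\in R}\Big(d(v)-\tfrac12d_R(v)\Big)
&\geq(1-\theta/2)(2\theta m-p^{5/3})-Kp^{5/3}\\
&\geq2(1-\theta)\theta m,
\end{align*}
where the last step uses $m\geq\eta^2p^2$.

Let $r=\lfloor(1+\eta)a/(2\mu)\rfloor$ and $s=\lceil\log n\rceil$. We check the two hypotheses of Lemma~\ref{lem:balanced}. Since $\mu\leq\sqrt m$ and $(1+\eta)(1-\theta)\geq1+\eta/2$, we have
\[
r\geq(1+\eta/2)\theta\sqrt m-1\geq\theta\sqrt m+p^{2/3}+s\geq d_R(v)+s
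\]
for every vertex $v$, where we used $\sqrt m\geq\eta p$.

In particular $r\geq\theta\eta p$, so $ns/r=O(\log p)$. The definition of $r$ also gives
\[
\frac ar<\frac{2\mu}{1+\eta}\Big(1+\frac1r\Big)\leq\frac p{1+\eta}+O(1).
\]
As $1/(1+\eta)\leq1-\eta/2$, we obtain
\[
|R|+\left\lceil\frac{a+ns}r\right\rceil\leq\frac{\eta p}8+\Big(1-\frac\eta2\Big)p+O(p^{2/3})\leq p.
\]
The implicit constants here depend only on $K$ and $\eta$. So Lemma~\ref{lem:balanced} applies, and $2r\leq(1+\eta)a/\mu$.
\end{proof}

In a bipartite graph we can remove independent sets only, which saves a factor of two.

\begin{lem}\label{lem:bipstep}
Fix $K\geq1$ and $\varepsilon>0$, and let $p$ be sufficiently large. If $G$ is bipartite with $n\leq Kp$ vertices, $m$ edges and $\Delta(G)<q$, then
\[
\idp(G)\leq\max\{\Delta(G),m/q\}+\varepsilon p.
\]
\end{lem}

\begin{proof}
Write $M=\max\{\Delta(G),m/q\}$, and let $S$ and $T$ be the two sides of $G$. Put $\ell=\lceil8K\rceil$ and partition $S$ randomly into $\ell$ parts. Since $\ell$ is fixed, we may assume that every part satisfies the inequalities of Observation~\ref{obs:sample} with $\theta=1/\ell$. Thus every part $R$ has $|R|\leq p/4$ and $d_R(v)\leq M/\ell+p^{2/3}$ for all $v$. The number of edges meeting $R$ is
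\[
a=\sum_{v\in T}d_R(v)\leq m/\ell+Kp^{5/3}.
\]

Let $r=\lfloor(M+\varepsilon p)/\ell\rfloor$ and $s=\lceil\log n\rceil$. For large $p$ we have $r\geq M/\ell+\varepsilon p/(2\ell)$. Therefore $r\geq d_R(v)+s$ for all $v$, and
\[
qr\geq\frac m\ell+\frac{\varepsilon pq}{2\ell}\geq a+ns.
\]
Since $|R|+q\leq p$, the hypotheses of Lemma~\ref{lem:balanced} hold for every part, and they continue to hold when other parts are deleted. Each part is independent, so we can remove them all at a total cost of at most $\ell r\leq M+\varepsilon p$. No edges then remain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
For (i), let $\eta=\varepsilon/(K+14)$. Apply Lemma~\ref{lem:step} repeatedly until the remaining graph $G_0$ has fewer than $\eta^2p^2$ edges. The costs telescope, giving
\[
\idp(G)\leq\idp(G_0)+(1+\eta)f(m).
\]
We have $m\leq Kpq/2$, so $f(m)\leq Kp$ by \eqref{eq:tangent}.

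At most $2\eta p$ vertices of $G_0$ have degree greater than $\eta p$. Delete them using Lemma~\ref{lem:hrs}(i), and apply Lemma~\ref{lem:low} to what is left, with $H=\emptyset$ and $D=\eta p$. As $q\geq p/3$, for large $p$ we get
\[
\idp(G_0)\leq2\eta p+\frac{\eta^2p^2}q+8\eta p+3\log^4p\leq14\eta p.
\]
Hence $\idp(G)\leq f(m)+(K+14)\eta p=f(m)+\varepsilon p$.

For (ii) we use induction on $m$, the case $m=0$ being trivial. Suppose that some vertex $v$ has $d(v)\geq\sqrt{2m}$. By concavity and \eqref{eq:derivative}, we have $b(m)-b(m-d(v))\geq1$. So we are done by Lemma~\ref{lem:hrs}(i) and the inductive hypothesis. Otherwise $\Delta(G)<\min\{\sqrt{2m},q\}\leq b(m)$. Since also $m/q\leq b(m)$, the result follows from Lemma~\ref{lem:bipstep}.
\end{proof}

\section{Inversion Diameter for All Graphs}\label{sec:all}

We now remove the restrictions on the order and the maximum degree. If many vertices have degree linear in $p$, then the negative term in Lemma~\ref{lem:low} outweighs all the error terms. If few do, then that lemma reduces the problem to Theorem~\ref{thm:linear}.

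\begin{proof}[Proof of Theorem~\ref{thm:precise}]
We prove both parts together, writing $F=f$ for (i) and $F=b$ for (ii). We may assume that $\varepsilon\leq1$. Put $\gamma=\varepsilon/32$ and $K=20/\gamma$, and let $p$ be large in terms of $\varepsilon$.

Suppose that $G$ is a counterexample with $|V(G)|+e(G)$ as small as possible, and let $m=e(G)$. Then $G$ has no isolated vertex. By Lemma~\ref{lem:hrs}(ii), Lemma~\ref{lem:hrs}(iii) and \eqref{eq:slope}, we also know that $\Delta(G)<q$ and that $G$ has no induced matching with $q$ edges.

Take a maximal induced matching. Every edge of $G$ meets $N(u)\cup N(v)$ for some edge $uv$ of this matching, and each such set meets at most $2q^2$ edges. Hence $m\leq2q^3$, and so $|V(G)|\leq2m\leq p^3$.

Let $U$ be the set of vertices of degree greater than $\gamma p$. First suppose that $|U|>Kp$. Apply Lemma~\ref{lem:low} with $H=\emptyset$ and $D=p/2$. The set $A$ in that lemma contains $U$, so $m'\geq K\gamma p^2/2=10p^2$. Therefore
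\[
\idp(G)\leq\frac mq-5p+4p+3\log^4p\leq\frac mq\leq F(m),
\]
a contradiction.

Thus $|U|\leq Kp\leq p\log p$. Apply Lemma~\ref{lem:low} with $H=U$ and $D=\gamma p$. We get
\begin{align*}
\idp(G)&\leq\idp(G[U])+\frac{m-e(U)}q+\frac{\varepsilon p}2\\
&\leq F(e(U))+\frac{m-e(U)}q+\varepsilon p&&\text{by Theorem~\ref{thm:linear} with $\varepsilon/2$}\\
&\leq F(m)+\varepsilon p&&\text{by \eqref{eq:slope}.}
\end{align*}
This is again a contradiction.
\end{proof}

Theorem~\ref{thm:main} follows from Theorem~\ref{thm:precise}(i), inequality \eqref{eq:tangent} and the lower bound of \cite{hrs}. For Theorem~\ref{thm:bip} we also need a bipartite construction. We use the triangular pattern that is standard in the study of minimum rank completions.

\begin{lem}\label{lem:half}
Let $B_r$ be the half graph, with vertices $u_1,\dots,u_r,v_1,\dots,v_r$ and edges $u_iv_j$ for $i\leq j$. Then $\idp(B_r)\geq\id(B_r)\geq r$.
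\end{lem}

\begin{proof}
Let $\pi(u_iv_j)=1$ if $i=j$, and $\pi(u_iv_j)=0$ if $i<j$. Suppose that $t$ sets realise $\pi$, and let $x_w\in\F_2^t$ be the corresponding vectors. The $r\times r$ matrix with entries $x_{u_i}\cdot x_{v_j}$ has rank at most $t$. It is also lower triangular with ones on the diagonal, so $t\geq r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Theorem~\ref{thm:precise}(ii) and \eqref{eq:tangent} give $\Psi_p^{\mathrm{bip}}\leq(1/4+o(1))p$. The graph $B_q$ has $q(q+1)/2$ edges, so by Lemma~\ref{lem:half},
\[
\Psi_p^{\mathrm{bip}}\geq q-\left\lceil\frac{q+1}2\right\rceil\geq\frac q2-1=(1/4-o(1))p.\qedhere
\]
\end{proof}

\section{Further Remarks and Open Questions}\label{sec:open}

We now know that $\Psi_p/p$ lies between $1/4-o(1)$ and $1/2+o(1)$. Theorem~\ref{thm:bip} suggests that the lower value is the right one.

\begin{conj}\label{conj:quarter}
As $p\to\infty$, we have $\Psi_p=(1/4+o(1))p$.
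\end{conj}

Any progress on the constant has a consequence for inversions of unrestricted size.

\begin{prop}\label{prop:barrier}
Let $c>0$ and suppose that $\Psi_p\leq(c+o(1))p$. Then graphs $G$ with $m$ edges satisfy $\id(G)\leq(\sqrt{8c}+o(1))\sqrt m$ as $m\to\infty$.
\end{prop}

\begin{proof}
Take $q=\lceil\sqrt{m/(2c)}\rceil$ and $p=2q$. Then
\[
\id(G)\leq\idp(G)\leq\frac mq+1+(2c+o(1))q=(\sqrt{8c}+o(1))\sqrt m.\qedhere
\]
\end{proof}

The value $c=1/2$ recovers the constant $2$ of Bo, Li, Lian and Yan \cite{blly}. The value $c=1/4$ would give $\sqrt2$, which is attained asymptotically by complete graphs. In our argument, the factor of two comes from the sets $Y_i$ in Lemma~\ref{lem:balanced}, which are needed only when $R$ contains edges.

Bo, Li, Lian and Yan also proved that $\id(G)\leq(\sqrt2+o(1))\sqrt m$ for triangle-free graphs with $m$ edges, and left open where the optimal constant lies in $[1,\sqrt2]$. Lemma~\ref{lem:half} answers this. The graph $B_r$ is triangle-free with $r(r+1)/2$ edges, so the optimal constant is $\sqrt2$.

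\end{document}
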